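\documentclass[aps,prb,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{On the time to equilibrate in the quantum $O(N)$ model at finite $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At infinite $N$ the quantum $O(N)$ model does not thermalize, because it remembers the occupation numbers of its initial state. Here we ask how long this memory lasts at finite $N$. For the quartic lattice model, at any coupling, in any dimension and uniformly in the volume, we prove that it lasts at least until time $N^{1-\epsilon}$, for every $\epsilon>0$. Kinetic theory predicts that it is lost at times of order $N$. Specifically, up to a vanishing error per site, no $\ell$ modes can come to hold fewer quanta than the $\ell$ least occupied modes of the initial state. It follows that every sufficiently small quench of a disordered thermal state stays out of equilibrium throughout this time, as does a family of large quenches into the ordered phase in $d\ge3$. We also exhibit states with energy density arbitrarily close to that of the ordered ground state which do not coarsen during this time. The proof writes the exact evolution as a superposition of Gaussian evolutions of small total weight. The bound carries no information for pure Gaussian initial states.
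\end{abstract}
\maketitle

\section{Introduction}

An isolated quantum system near a solvable limit can stay out of equilibrium for a long time \cite{Polkovnikov}. Two questions then arise: what does the system remember, and for how long? The first can often be answered within the solvable limit. The second cannot, and answers to it usually rest on a kinetic equation whose validity is assumed.

The quantum $O(N)$ model poses both questions in any spatial dimension $d$. Chandran, Nanduri, Gubser and Sondhi \cite{CNGS} argued that at infinite $N$ it relaxes neither to the Gibbs ensemble nor to the generalized Gibbs ensemble (GGE) of the conserved operators they had identified. The obstruction is a set of numbers $\mathcal N_k=1+n_k+n_{-k}$, fixed by the initial state, on which the late time structure factor depends; see also Ref.~\onlinecite{BW}. They further found coarsening after gentle quenches into the ordered phase in $d>2$. The infinite $N$ dynamics is now understood in much more detail \cite{SB,Smacchia,Maraga}. In particular, Giachetti, Solfanelli and Defenu \cite{GSD} identified it with an integrable Neumann system and constructed a larger GGE that describes its time averages.

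Much less is established at finite $N$. The $1/N$ expansion gives scattering rates of order $1/N$ \cite{Berges,Aarts,RS}, but it does not control its own error on such time scales. General mean field theorems have errors that grow exponentially in time \cite{RodSchlein}, and so stop at times of order $\log N$. For classical particles near a stable Vlasov equilibrium, Caglioti and Rousset reached a small power of $N$ \cite{CR}. A lattice field theory presents two further difficulties: its interaction is unbounded, and it has a separate mean field on each of arbitrarily many sites. We know of no earlier proof that its equilibration time grows as any power of $N$.

Our results follow the two themes of Ref.~\onlinecite{CNGS}. On equilibration, we show that the initial occupation numbers constrain the exact finite $N$ dynamics until time $N^{1-\epsilon}$. The estimate is uniform in the volume, so the thermodynamic limit may be taken before $N$ is made large. It requires neither weak coupling nor stability of the infinite $N$ solution. It implies that decreasing self-consistent momentum distributions are frozen for this long, and that broad classes of quenches from thermal states do not equilibrate sooner. On coarsening, we show that the model can remain disordered for the same time at energies deep inside the ordered phase. The method needs nonzero initial occupations. It covers thermal states and non-Gaussian pure states, but not the ground state quenches simulated in Ref.~\onlinecite{CNGS}.

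Several ideas are borrowed. The constraint is a bosonic form of Gardner's rearrangement bound for plasmas \cite{Gardner}, known for quadratic Hamiltonians as Gaussian passivity \cite{BFH}. Combining such a bound with energy conservation is the energy--Casimir method. The heuristic reason for the time scale $N$ is that of stochastic cooling \cite{vdM}. Measuring an operator by the total weight of a decomposition into simple ones is standard in the classical simulation of quantum circuits \cite{Bravyi}, and reducing that weight by moving an integration contour is standard in work on the sign problem \cite{Alexandru}. The main new ingredient is a contour for which the weight is provably at most $\exp(N^\epsilon)$ per site and unit time.

Section~\ref{sec:model} defines the model and the initial states. Section~\ref{sec:erg} states the main theorem and derives it from two propositions. Section~\ref{sec:quench} applies it to quenches and to coarsening, and Section~\ref{sec:end} lists what remains open. The propositions, and the facts we need about Gibbs states, are proved in the appendices.

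\section{The model}
\label{sec:model}

We work on a periodic cubic lattice with $V=L^d$ sites. The fields $\vec\Phi_x,\vec\Pi_x$ have $N$ canonically conjugate components, and
\begin{equation}
H=\frac12\sum_x\Big(|\vec\Pi_x|^2-\vec\Phi_x\cdot(\Delta\vec\Phi)_x+r|\vec\Phi_x|^2+\frac{\lambda}{2N}|\vec\Phi_x|^4\Big),\qquad\lambda>0 .
\end{equation}
The lattice Laplacian $-\Delta$ has eigenvalues $\hat k^2=4\sum_i\sin^2(k_i/2)\in[0,4d]$. Let $H_m$ be the free Hamiltonian of mass $m$, with frequencies $\omega_k=(\hat k^2+m^2)^{1/2}$. Completing the square gives, for any $m$,
\begin{equation}
H=H_m+W_m-\frac{NV(m^2-r)^2}{4\lambda},\qquad
W_m=\frac{\lambda}{4N}\sum_x\Big(|\vec\Phi_x|^2-N\frac{m^2-r}{\lambda}\Big)^2\ge0 .
\label{eq:split}
\end{equation}
In particular $\tilde H=H_1+W_1\ge0$ generates the same dynamics as $H$.

By $\ell$ \emph{canonical modes} we mean operators $b_1,\dots,b_\ell$, linear in the fields of one component, with $[b_i,b_j^\dagger]=\delta_{ij}$ and $[b_i,b_j]=0$. For an observable of one component, $\langle\cdot\rangle_t$ denotes its expectation at time $t$, averaged over the $N$ components. The structure factor is $S_k(t)=\langle\Phi_k\Phi_k^\dagger\rangle_t$.

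As in Ref.~\onlinecite{CNGS}, the initial state is built from a state $\gamma$ of one component. We call $\gamma$ \emph{admissible}, with occupations $0\le n_1\le\dots\le n_V$, if there are $V$ canonical modes, with quadrature pairs $X_i$, such that
\begin{equation}
\big|\Tr\gamma\,e^{i\sum_i y_i\cdot X_i}\big|\le\prod_{i=1}^V\Big[1-\eta+\eta\,e^{-\nu_i|y_i|^2/2\eta}\Big],\qquad \nu_i=n_i+\tfrac12\le\bar\nu ,
\label{eq:adm}
\end{equation}
for all $y_i\in\mathbb R^2$. The constants $\eta\in(0,1]$ and $\bar\nu$ are independent of $N$ and $L$.

By Williamson's theorem, Gaussian states with bounded occupations are admissible with $\eta=1$. A product of single-mode states, drawn from a fixed finite list with finite fourth moments, is also admissible (Appendix~\ref{app:gauss}). An example is the pure state with one quantum on each site. In both cases the $\nu_i$ are the symplectic eigenvalues of the covariance matrix. For a homogeneous, reflection symmetric state of zero mean, the $2\nu_i$ are the numbers $\mathcal N_k$ of Ref.~\onlinecite{CNGS}.

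We use two known results. The first describes Gaussian operators \cite{Howe,Hormander,Viola}. On $\mathbb C^{2V}$ put $q(\phi,\pi)=\im(\bar\phi\cdot\pi)$. A complex symplectic matrix $g$ is \emph{positive} if $q(gv)\ge q(v)$ for all $v$. Let $\mathcal S$ be the open semigroup on which the inequality is strict for $v\neq0$. To each positive $g$ belongs an operator $G(g)$ on $L^2(\mathbb R^V)$, defined up to sign, with
\begin{equation}
\|G(g)\|\le1,\qquad G(g)G(g')=\pm G(gg'),\qquad G(g)^\dagger=\pm G(\bar g^{-1}).
\label{eq:semigroup}
\end{equation}
If $h$ is a quadratic Hamiltonian with $\re h\ge0$, then $e^{-h}=\pm G(g)$, where $g$ is the time-one classical flow of $-ih$. On $\mathcal S$, the operator $G(g)$ has a Gaussian kernel that depends holomorphically on $g$. If such an operator is a multiple of a positive operator, it is a multiple of $\exp(-\sum_{i=1}^V\theta_ib_i^\dagger b_i)$ for some canonical modes and some $\theta_i>0$.

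The second is a variational principle (Ref.~\onlinecite{Hiroshima}; Theorem~5 of Ref.~\onlinecite{BJ}). Let $\boldsymbol\nu$ be the diagonal matrix that carries $\nu_i$ on the $i$th pair of quadratures, and let $J$ be the standard symplectic matrix of the appropriate size. For every real $2\ell\times2V$ matrix $B$ with $BJB^T=J$,
\begin{equation}
\Tr B\boldsymbol\nu B^T\ge2\sum_{i=1}^\ell\nu_i .
\label{eq:passive}
\end{equation}

\section{Ergodicity}
\label{sec:erg}

At infinite $N$ each component evolves by a linear canonical transformation. Equation~\eqref{eq:passive} then says that no $\ell$ modes ever hold fewer than $n_1+\dots+n_\ell$ quanta. Our main result is that this survives at finite $N$. We write $D(\rho\|\rho')=\Tr\rho(\log\rho-\log\rho')$.

\begin{theorem}
Fix $d\ge1$, $\lambda>0$, $r$, $\epsilon\in(0,1)$ and constants $\eta,\bar\nu,\mathcal E$. There is a constant $C$ such that the following holds for all $N$ and $L$. Let $\gamma$ be admissible, and let the initial state $\rho$ satisfy
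\begin{equation}
\Tr\rho H\le\mathcal E NV,\qquad D(\rho\|\gamma^{\otimes N})\le N^{1-\epsilon}V .
\label{eq:hyp}
\end{equation}
Then for any $\ell$ canonical modes and any $|t|\le N^{1-\epsilon}$,
\begin{equation}
\frac1V\sum_{i=1}^\ell\langle b_i^\dagger b_i\rangle_t\ \ge\ \frac1V\sum_{i=1}^\ell n_i-CN^{-\epsilon/6}.
\label{eq:main}
\end{equation}
\end{theorem}

One may simply take $\rho=\gamma^{\otimes N}$. The entropy condition also admits the exact interacting Gibbs states of the disordered phase. Below, $C$ and $c$ denote positive constants independent of $N$, $L$ and $t$.

The idea is as follows. The components interact only through a common effective mass, which fluctuates in space and time. For any one history of this mass they are independent, so a violation of Eq.~\eqref{eq:main} by a fixed amount has probability $e^{-cNV}$. If only about $e^{Vt}$ histories matter, their sum cannot overcome this factor before $t\sim N$. The next two statements make the two halves of this argument precise.

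\begin{proposition}
\label{prop:weight}
Fix $d$, $\lambda$ and $\epsilon\in(0,1)$. There is an $N_0$ such that, for $N\ge N_0$, every $L$ and every complex $\zeta$ with $|\zeta|\le1$ and $\re\zeta\ge1/N$, the operator $e^{-\zeta\tilde H}$ is a strong limit of contractions
\begin{equation}
\int_{\mathcal S}dw(g)\,G(g)^{\otimes N}\qquad\text{with}\qquad\int|dw|\le\exp(N^\epsilon V).
\end{equation}
\end{proposition}

\begin{proposition}
\label{prop:gauss}
Let $\gamma$ be admissible and $A=\sum_{i\le\ell}b_i^\dagger b_i$. There is a constant $C_0\ge1$, depending only on $\eta$ and $\bar\nu$, such that for all $g\in\mathcal S$ and $0<\theta\le1$,
\begin{equation}
\Tr\big[e^{-\theta A}G(g)\gamma G(g)^\dagger\big]\le\exp\Big(-\theta\sum_{i\le\ell}n_i+C_0\theta^2V\Big).
\end{equation}
\end{proposition}

They are proved in Appendices~\ref{app:weight} and~\ref{app:gauss}.

\begin{proof}[Proof of the theorem]
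We may assume that $N$ is large, since the left side of Eq.~\eqref{eq:main} is nonnegative. Put $\Gamma=\gamma^{\otimes N}$ and $\delta=N^{-\epsilon/6}$. Let $\mathbf A$ be the sum of $A$ over the components. Let $P$ be its spectral projector onto values at most $A_*=N(\sum_{i\le\ell}n_i-\delta V)$. Since $P\le e^{\theta(A_*-\mathbf A)}$, Proposition~\ref{prop:gauss} with $\theta=\delta/2C_0$ gives, in the Hilbert--Schmidt norm,
\begin{equation}
\|P\,G(g)^{\otimes N}\Gamma^{1/2}\|_2\le\exp(-N^{1-\epsilon/3}V/8C_0),\qquad g\in\mathcal S .
\end{equation}

Let $M=\lceil|t|\rceil+2\le4N^{1-\epsilon}$ and $\beta=M/N\le1$. For $|s|\le1$, the number $\zeta=(\beta+is+it)/M$ meets the conditions of Proposition~\ref{prop:weight}. Apply that proposition, with $\epsilon/2$ in place of $\epsilon$, to each of $M$ factors $e^{-\zeta\tilde H}$. Products stay in $\mathcal S$, and strongly convergent contractions converge in the Hilbert--Schmidt norm when applied to $\Gamma^{1/2}$. Hence
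\begin{equation}
\|Pe^{-(\beta+is+it)\tilde H}\Gamma^{1/2}\|_2\le\exp\big(MN^{\epsilon/2}V-N^{1-\epsilon/3}V/8C_0\big),\qquad|s|\le1 .
\label{eq:complex}
\end{equation}

We return to real time with an energy filter. Let $Z$ be a standard normal variable and $E_*=N^{1+\epsilon/2}V$. Define
\begin{equation}
f(E)=\mathrm{Prob}\big(E+\sqrt{NV}Z\le E_*\big)=\int\frac{ds}{2\pi}\,\frac{e^{NVz^2/2+z(E_*-E)}}{z},\qquad z=\beta+is .
\end{equation}
For large $N$, the coefficient of $e^{-zE}\,ds/2\pi$ has modulus at most $\exp(2MN^{\epsilon/2}V-NVs^2/2)$. Use Eq.~\eqref{eq:complex} for $|s|\le1$ and the trivial bound $1$ for $|s|>1$. Since $MN^{\epsilon/2}\le4N^{1-\epsilon/2}$,
\begin{equation}
\|Pe^{-it\tilde H}f(\tilde H)\Gamma^{1/2}\|_2\le e^{12N^{1-\epsilon/2}V}\Big(e^{-N^{1-\epsilon/3}V/8C_0}+e^{-NV/2}\Big)\le e^{-cN^{1-\epsilon/3}V}.
\end{equation}

Now let $O=f(\tilde H)e^{it\tilde H}Pe^{-it\tilde H}f(\tilde H)$, so that $0\le O\le1$. Relative entropy decreases under the measurement $\{O,1-O\}$, which gives
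\begin{equation}
\Tr\rho O\le\frac{D(\rho\|\Gamma)+\log2}{-\log\Tr\Gamma O}\le CN^{-2\epsilon/3}.
\end{equation}
By Markov's inequality, $\Tr\rho\,[1-f(\tilde H)]^2\le(\Tr\rho\tilde H+\sqrt{NV})/E_*\le CN^{-\epsilon/2}$. The triangle inequality then yields $\Tr\rho(t)P\le CN^{-\epsilon/2}$. Equation~\eqref{eq:main} follows from $\mathbf A\ge A_*(1-P)$.
\end{proof}

The theorem is one-sided. If the smallest occupations already sit in the modes of highest frequency, energy conservation supplies the other side.

\begin{corollary}
In the setting of the theorem, fix $m>0$ and a nonincreasing Lipschitz function $F\ge0$. Suppose that the occupations of $\gamma$ are the numbers $n_k=F(\omega_k)$, and that for some $0\le x\le1$
\begin{equation}
\Tr\rho\,(H_m+W_m)\le N\sum_k\omega_k\nu_k+xNV,\qquad\nu_k=n_k+\tfrac12 .
\label{eq:excess}
\end{equation}
Then for all $|t|\le N^{1-\epsilon}$,
\begin{equation}
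\frac1V\sum_k\Big|S_k(t)-\frac{\nu_k}{\omega_k}\Big|\le C\big(x^{1/2}+N^{-\epsilon/12}\big).
\label{eq:frozen}
\end{equation}
\end{corollary}

\begin{proof}
A primitive $\Psi$ of $-F$ is convex with Lipschitz derivative. Therefore
$\Psi(\omega)-\Psi(\omega')+F(\omega')(\omega-\omega')\ge c[F(\omega)-F(\omega')]^2$.
For any permutation $\pi$ of the momenta, put $\omega=\omega_k$ and $\omega'=\omega_{\pi(k)}$ and sum over $k$:
\begin{equation}
\sum_k\omega_k(\nu_{\pi(k)}-\nu_k)\ge c\sum_k(\nu_{\pi(k)}-\nu_k)^2 .
\label{eq:rearr}
\end{equation}

Let $h_k$ be the sign of $\nu_k/\omega_k-S_k(t)$; it is even in $k$. For $0<s\le m^2/2$, consider the free Hamiltonian with frequencies $\omega_k'=(\omega_k^2+sh_k)^{1/2}$. Apply Eq.~\eqref{eq:main} to its modes with $\omega_k'>u$, and integrate over $u>0$. With $\delta=N^{-\epsilon/6}$, we obtain for some permutation $\pi$
\begin{align}
\frac{\Tr\rho(t)H_m}{N}+\frac s2\sum_kh_kS_k(t)&\ge\sum_k\omega_k'\nu_{\pi(k)}-CV\delta\nonumber\\
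&\ge\sum_k\Big(\omega_k+\frac{sh_k}{2\omega_k}\Big)\nu_k-CV(s^2+\delta).
\end{align}
The second line uses Eq.~\eqref{eq:rearr}, the bound $|\omega_k'-\omega_k|\le Cs$, and completion of a square. Energy conservation and $W_m\ge0$ bound the first term on the left by $\sum_k\omega_k\nu_k+xV$. The left side of Eq.~\eqref{eq:frozen} is thus at most $C[s+(x+\delta)/s]$. Take $s=\min(m^2/2,\sqrt{x+\delta})$.
\end{proof}

For example, let $\gamma$ be the stationary Gaussian state of mass $m$ with occupations $F(\omega_k)$, and suppose that
\begin{equation}
m^2=r+\frac\lambda V\sum_k\frac{\nu_k}{\omega_k}.
\label{eq:gapV}
\end{equation}
Then $\Tr\gamma^{\otimes N}W_m=V(m^2-r)^2/2\lambda$, so $x=O(1/N)$ for $\rho=\gamma^{\otimes N}$. We obtain a family of nonthermal states, labelled by a decreasing function, each of which keeps its structure factor until time $N^{1-\epsilon}$.

\section{Quenches and the ordered phase}
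\label{sec:quench}

\subsubsection{Problem and background}

Write $\nu_T(\omega)=\frac12\coth(\omega/2T)$, and let $\int_k$ be the average over the Brillouin zone. The equilibrium mass and energy density at infinite $N$ are given by \cite{MZ}
\begin{equation}
m^2=r+\lambda\int_k\frac{\nu_T(\omega_k)}{\omega_k},\qquad
e(r,T)=\int_k\omega_k\nu_T(\omega_k)-\frac{(m^2-r)^2}{4\lambda}.
\label{eq:eq}
\end{equation}
For $d\ge3$ and $r\le-\lambda\int_k\nu_T(|\hat k|)/|\hat k|$, the first equation is replaced by $m=0$. Strict inequality defines the ordered phase.

We start in the exact finite $N$ Gibbs state at a point $(r_0,T_0)$ with $T_0>0$ and mass $m_0>0$, and change $r_0$ suddenly to $r$. Put $\omega_{0k}=(\hat k^2+m_0^2)^{1/2}$ and $\phi_0^2=(m_0^2-r_0)/\lambda$. If the system equilibrated, its temperature $T$ would be fixed by
\begin{equation}
e(r,T)=e(r_0,T_0)+\tfrac12(r-r_0)\phi_0^2 .
\label{eq:match}
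\end{equation}
The chemical potentials in the GGE of Ref.~\onlinecite{CNGS} vanish here by reflection symmetry, so that ensemble is the Gibbs ensemble.

Appendix~\ref{app:gibbs} shows that the initial state satisfies Eq.~\eqref{eq:hyp}, with the Bose occupations at $(m_0,T_0)$ as $L\to\infty$. It also shows that the energies and mode occupations of Gibbs states approach the values implied by Eq.~\eqref{eq:eq} as $N,L\to\infty$ in any manner. The least occupied initial modes are those of largest $\hat k^2$. Suppose, then, that for some $u>0$
\begin{equation}
\int_{\hat k^2>u}\nu_T(\omega_k)<\int_{\hat k^2>u}\nu_{T_0}(\omega_{0k}).
\label{eq:crit}
\end{equation}
By the theorem, \emph{for all large $N$ and $L$ and all $|t|\le N^{1-\epsilon}$, the modes with $\hat k^2>u$ hold more quanta than in equilibrium, by a fixed amount per site and component.}

The discrepancy is visible in local observables. To see this, replace the indicator of $\hat k^2>u$ by a slightly larger smooth function. Then approximate the coefficients of $\Phi_k\Phi_k^\dagger$ and $\Pi_k\Pi_k^\dagger$ uniformly by trigonometric polynomials. The error is controlled by the energy density, and the result is a two-point function of fixed range.

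\subsubsection{Results}

\emph{Small quenches.} For every $d$, $\lambda$ and disordered $(r_0,T_0)$, Eq.~\eqref{eq:crit} holds whenever $r-r_0$ is small enough and nonzero, of either sign.

To prove this, note that the specific heat is positive, so $m$ and $T$ depend smoothly on $r$. Denote derivatives at $r=r_0$ by a dot, and put $\nu_k=\nu_T(\omega_k)$. Equation~\eqref{eq:eq} gives $\dot e=\int_k\omega_k\dot\nu_k+\phi_0^2/2$. Together with Eq.~\eqref{eq:match},
\begin{equation}
\int_k\omega_k\dot\nu_k=0,\qquad
\dot\nu_k=-\Big(\nu_k^2-\frac14\Big)\frac{\omega_k}{T}\Big(\frac{m\dot m}{\omega_k^2}-\frac{\dot T}{T}\Big).
\end{equation}
If $\dot\nu_k$ vanished identically, then $\dot m=\dot T=0$, contradicting the derivative of the mass equation. Hence the continuous function $v\mapsto\int_{\omega_k>v}\dot\nu_k$ is not identically zero. Its integral over $v>0$ is $\int_k\omega_k\dot\nu_k=0$, so it takes both signs. This gives Eq.~\eqref{eq:crit} at first order in $r-r_0$.

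\emph{Large quenches into the ordered phase.} Let $d\ge3$ and $0<m_0^2\le6d$, and write $r=-\lambda\phi_*^2$. For a final state with $m=0$, Eq.~\eqref{eq:match} reads
\begin{equation}
\int_k|\hat k|\,\nu_T(|\hat k|)=\int_k\omega_{0k}\nu_{T_0}(\omega_{0k})\Big(1-\frac{m_0^2}{2\omega_{0k}^2}\Big)+\frac\lambda4(\phi_*^2-\phi_0^2)^2 .
\end{equation}
We have $T\le\omega\nu_T(\omega)\le T+\omega/2$, and Jensen's inequality gives $\int_k\omega_{0k}^{-2}\ge1/(2d+m_0^2)$. With $y=m_0^2/d$, it follows that
\begin{equation}
T\le\frac{4+y}{4+2y}\,T_0+\frac{\sqrt{10d}}2+\frac\lambda4(\phi_*^2-\phi_0^2)^2 .
\end{equation}
Equation~\eqref{eq:crit} holds for $u$ near $4d$ if $T/T_0<2/\sqrt{4+y}$. The inequality $(4+y)/(4+2y)<2/\sqrt{4+y}$ is equivalent to $y(y^2-4y-16)<0$, which is true for $0<y\le6$.

So choose $T_0$ large, then any $\phi_*^2>\int_k\nu_{T_0}(|\hat k|)/|\hat k|$, and then $\lambda$ small at fixed $m_0$. None of these choices depends on $N$. Since $T<T_0$, the phase diagram predicts an ordered state, whose order parameter can be made as large as we like. The system does not reach that equilibrium state before time $N^{1-\epsilon}$.

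\subsubsection{Arrested coarsening}

For the quenches studied in Ref.~\onlinecite{CNGS}, an energy density below the critical one was a good predictor of coarsening. For other initial states this rule fails, even at finite $N$.

Let $d\ge3$ and $r<r_c=-\lambda\int_k1/(2|\hat k|)$. For small $m>0$ take $F(\omega)=c_m\max(2m-\omega,0)$. Since $r<r_c$, we can choose $c_m>0$ so that Eq.~\eqref{eq:gapV} holds as $L\to\infty$. Let $\rho$ be the corresponding Gaussian product state. The integral $\int_kF(\omega_k)/\omega_k$ stays bounded as $m\to0$, so
\begin{equation}
\int_k\omega_kF(\omega_k)\le4m^2\int_k\frac{F(\omega_k)}{\omega_k}=O(m^2).
\end{equation}
By Eq.~\eqref{eq:split}, the limiting energy density exceeds that of the ordered ground state by only $O(m^2)$. For small $m$ the equilibrium state at this energy is therefore ordered.

The corollary applies with $x\to0$ as $N,L\to\infty$. Until time $N^{1-\epsilon}$, the structure factor stays close, in the sense of Eq.~\eqref{eq:frozen}, to a fixed bounded function. In particular, at fixed $m$,
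\begin{equation}
\limsup_{N,L\to\infty}\ \sup_{|t|\le N^{1-\epsilon}}\ \frac1V\sum_{|k|<k_0}S_k(t)\le Ck_0^d .
\end{equation}
Neither a condensate peak nor a power law divergence of finite amplitude can develop at small $k$. Both kinds of coarsening distinguished in Ref.~\onlinecite{CNGS} are thus excluded during this time.

\section{Concluding remarks}
\label{sec:end}

The memory of the occupation numbers found at infinite $N$ persists, as a set of inequalities, until time $N^{1-\epsilon}$ in the full model. The proof makes no use of the integrability of the homogeneous infinite $N$ equations. It allows spatial fluctuations to grow, and it applies even if their dynamics is chaotic.

We have proved only a lower bound on the equilibration time. Kinetic theory predicts that in $d\ge2$ collisions reshape a generic momentum distribution in a time of order $N$ \cite{Aarts,RS}. If that is correct, no power of $N$ above the first is possible in the theorem or its corollary. Proving this, and removing the loss $N^{-\epsilon}$, are open problems. Our constants are also far too large to say anything about $N=3$.

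The main case left untreated is a quench from a ground state. There the $n_i$ vanish at large $N$ and Eq.~\eqref{eq:main} is empty. Proposition~\ref{prop:weight} does not depend on the initial state and remains available. It would have to be combined with information about the stability of the homogeneous solution.

\appendix

\section{Decomposition into Gaussian evolutions}
\label{app:weight}

In this appendix we prove Proposition~\ref{prop:weight}. Constants depend only on $d,\lambda,\epsilon$, and $N$ is large.

\subsubsection{The auxiliary field}

Let $K=1-\Delta\ge1$, and divide the unit interval into $1/\tau$ steps. The Trotter products of the kinetic and potential parts of $e^{-\zeta\tilde H}$ are contractions, and they converge strongly to it as $\tau\to0$. At each site $x$ and step $l$, use the Hubbard--Stratonovich identity
\begin{equation}
e^{-\zeta\tau\lambda Y^2/4N}=\Big(\frac{N\tau}{4\pi\lambda\zeta}\Big)^{1/2}\int_{\mathbb R}d\sigma\,e^{-N\tau\sigma^2/4\lambda\zeta-i\tau\sigma Y/2},\qquad Y=|\vec\Phi_x|^2-N\frac{1-r}\lambda .
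\end{equation}
For functions of $l$, write $(f,f')=\tau\sum_lf_lf'_l$ and $\|f\|^2=(\bar f,f)$. Put $\zeta=|\zeta|e^{i\vartheta}$ and $a=N/(4\lambda|\zeta|)$. Then $\cos\vartheta\ge1/N$ and $a/N\ge1/4\lambda$. In orthonormal coordinates, the Trotter product equals
\begin{equation}
\Big(\frac{ae^{-i\vartheta}}{\pi}\Big)^{V/2\tau}\int d\sigma\,\exp\Big[-ae^{-i\vartheta}\sum_x(\sigma_x,\sigma_x)+\frac{iN(1-r)}{2\lambda}\sum_x(\sigma_x,1)\Big]\,G(g_\sigma)^{\otimes N}.
\label{eq:HS}
\end{equation}
Here $g_\sigma$ maps $(\phi_1,\pi_0)$ to $(\phi_{1/\tau+1},\pi_{1/\tau})$ under the recursion
\begin{equation}
\pi_l=\pi_{l-1}+i\tau(\zeta K+i\sigma_l)\phi_l,\qquad\phi_{l+1}=\phi_l-i\tau\zeta\pi_l ,
\label{eq:rec}
\end{equation}
in which $\sigma_l$ acts as a diagonal matrix on sites.

The recursion also makes sense for complex $\sigma$. Put $E_x^2=\|\phi_x\|^2+\|\pi_x\|^2$. Adding the changes of $q$ over all steps gives
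\begin{equation}
q(g_\sigma v)-q(v)\ \ge\ \frac1N\sum_xE_x^2-\sum_x\big(\im\sigma_x,|\phi_x|^2\big).
\label{eq:dq}
\end{equation}

On the real contour, the absolute weight in Eq.~\eqref{eq:HS} can be as large as $N^{1/2}$ per variable. On the contour $e^{i\vartheta/2}\mathbb R$ it is exactly one, but $g_\sigma$ may leave $\mathcal S$. We therefore rotate only the rapidly varying part of $\sigma$, and only where that part is nearly orthogonal to $|\phi_x|^2$.

\subsubsection{The contour}

Let $b=\lceil48/\epsilon\rceil$. Choose $\kappa>0$ with $(1+2\kappa)^{b+1}\le31/30$, and an integer $p\ge(2+2/\epsilon)/\kappa$. Let $\mu_0$ be the least power of two that is at least $N^{\epsilon/2}$, and $\mu_{j+1}$ the least that is at least $\mu_j^{1+\kappa}$. For large $N$,
\begin{equation}
2\mu_j\le\mu_j^{1+\kappa}\le\mu_{j+1},\qquad\mu_{j+b+1}\le\mu_j^{31/30},\qquad N^{1/b}\le\mu_0^{1/24}.
\label{eq:scales}
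\end{equation}
Take $\tau=1/\mu_{j_{\max}}$. All estimates will be uniform in $j_{\max}$.

At level $j\le j_{\max}$, divide the time steps into $\mu_j$ equal blocks. Let $\mathcal V_j$ consist of the functions that are polynomials of degree less than $p$ on each block, as in Alpert's multiwavelets \cite{Alpert}. Let $P_j$ be the orthogonal projector onto $\mathcal V_j\ominus\mathcal V_{j-1}$, with $\mathcal V_{-1}=0$. Its rank is at most $p\mu_j$, and $\sum_jP_j=1$.

For a real field $\xi$ and a \emph{band} $\alpha=(x,j)$, put
\begin{equation}
\xi_\alpha=P_j\xi_x,\qquad R_\alpha=\|\xi_\alpha\|,\qquad s_\alpha=\mu_j^{-2/3}R_\alpha .
\end{equation}
Let $|x-y|$ be the graph distance. For $j\ge2$ define
\begin{equation}
\bar s_\alpha=\max_{|y-x|\le p,\ i\ge j-1}s_{y,i},\qquad
h_\alpha=\mu_j^{-2/3}\max_{|y-x|\le p,\ i\le j}R_{y,i},\qquad
u_\alpha=\chi(h_\alpha)\min\Big(1,\frac1{N\bar s_\alpha^2}\Big).
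\label{eq:u}
\end{equation}
Here $\chi$ equals $1$ on $[0,1]$, equals $0$ on $[2,\infty)$, and is linear in between. For $j=0,1$ put $u_\alpha=0$. Note that $s_\alpha\le\min(\bar s_\alpha,h_\alpha)$. The new contour is
\begin{equation}
\sigma_\alpha=e^{iu_\alpha\vartheta/2}\,\xi_\alpha .
\label{eq:contour}
\end{equation}
We reach it by multiplying all the angles by a common factor that runs from $0$ to $1$. Throughout this deformation, $\|\sigma_\alpha\|=R_\alpha$ and $\|\im\sigma_\alpha\|\le u_\alpha R_\alpha$.

\subsubsection{The deformation stays in $\mathcal S$}

\begin{lemma}
\label{lem:reg}
Let $\sigma$ be a complex field with band norms $R$. Let $\alpha=(x,j)$ have $j\ge2$ and $h_\alpha\le2$. Then every solution of Eq.~\eqref{eq:rec} satisfies
\begin{equation}
\big\|P_j|\phi_x|^2\big\|\le C\Big(\mu_{j-2}^{-\kappa p}+\bar s_\alpha\,\mu_j^{-2/3}\mu_{j-2}^{-1/10}\Big)E^2,\qquad E=\max_{|y-x|\le p}E_y .
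\end{equation}
\end{lemma}

\begin{proof}
Let $(\partial f)_l=(f_{l+1}-f_l)/\tau$. For $|y-x|\le p$, Eq.~\eqref{eq:rec} gives $\|\partial\phi_y\|\le E$, and hence $\sup|\phi_y|\le2E$. Define
\begin{equation}
\delta=\mu_{j-2}^{-1/2}\max_{|y-x|\le p}\ \sum_{i\ge j-1}\frac{R_{y,i}}{\mu_{i-1}} .
\end{equation}
By Eq.~\eqref{eq:scales}, $\mu_i^{2/3}/\mu_{i-1}\le\mu_{i-1}^{-14/45}$ and $\mu_j^{2/3}\le\mu_{j-2}^{31/45}$. Therefore $\delta\le C\bar s_\alpha\mu_j^{-2/3}\mu_{j-2}^{-1/10}$. If $\delta>1$ the claim follows from $\sup|\phi_x|\le2E$, so assume $\delta\le1$.

Fix a block $I$ of level $j-2$, of length $|I|=1/\mu_{j-2}$. On it define
\begin{equation}
\|f\|_{(n)}=\max_{0\le i\le n}|I|^i\sup|\partial^if|,\qquad(\mathcal Jf)_l=\tau^2\sum_{l'\in I}(l-l')_+f_{l'},
\end{equation}
where the differences use only points of $I$. Then $\|\mathcal Jf\|_{(n+2)}\le|I|^2\|f\|_{(n)}$ and $\|ff'\|_{(n)}\le2^n\|f\|_{(n)}\|f'\|_{(n)}$.

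Split $\sigma_y=\sigma_y^<+\sigma_y^>$, where $\sigma^<_y$ contains the levels up to $j-2$. Eliminate $\pi$ from Eq.~\eqref{eq:rec} and sum twice. On $I$ this gives
\begin{equation}
\phi_y=\psi_y+\mathcal J\big[\zeta^2(K\phi)_y+i\zeta\sigma_y^<\phi_y\big]+i\zeta\mathcal J[\sigma_y^>\phi_y],
\label{eq:duhamel}
\end{equation}
with $\psi_y$ affine in $l$.

Since $h_\alpha\le2$, we have $\|\sigma_y^<\|\le2\sqrt j\,\mu_j^{2/3}\le|I|^{-3/2}$. On $I$ the function $\sigma^<_y$ is a polynomial of degree less than $p$. Equivalence of norms for such polynomials gives
\begin{equation}
|I|^2\|\sigma_y^<\|_{(p)}\le C|I|^{3/2}\|\sigma_y^<\|\le C .
\end{equation}

The last term of Eq.~\eqref{eq:duhamel} pairs $\sigma_y^>$ with the function $l'\mapsto\tau(l-l')_+\phi_{y,l'}$ on $I$. The difference quotient of this function has norm at most $C|I|^{1/2}E$. The band $(y,i)$ is orthogonal to constants on each block of level $i-1$. Poincar\'e's inequality on those blocks bounds its contribution by $C|I|^{1/2}ER_{y,i}/\mu_{i-1}$. Thus $\|\mathcal J[\sigma^>_y\phi_y]\|_{(0)}\le C\delta E$. For $|y-x|<p$, all terms of Eq.~\eqref{eq:duhamel} other than $\psi_y$ are now bounded by $CE$. As $\psi_y$ is affine, $\|\psi_y\|_{(p)}\le CE$.

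We claim that for $0\le n\le p$ and $|y-x|\le p-n$ there is a splitting
\begin{equation}
\phi_y=f_y+\tilde f_y,\qquad\|f_y\|_{(n)}\le CE,\qquad\|\tilde f_y\|_{(0)}\le C\delta E .
\end{equation}
For $n=0$ take $\tilde f=0$. Given the splitting for $n$, insert it in Eq.~\eqref{eq:duhamel} and take $\psi_y+\mathcal J[\zeta^2(Kf)_y+i\zeta\sigma_y^<f_y]$ as the new $f_y$. Since $K$ couples only nearest neighbours, the bounds above give the claim for $n+1$.

With $n=p$ we find $|\phi_x|^2=|f_x|^2+O(\delta E^2)$ on $I$. By Newton's interpolation formula, on each block of level $j-1$ the function $|f_x|^2$ is within $C(\mu_{j-2}/\mu_{j-1})^pE^2\le C\mu_{j-2}^{-\kappa p}E^2$ of a polynomial of degree less than $p$. This holds for every $I$, and $P_j$ annihilates $\mathcal V_{j-1}$. The lemma follows.
\end{proof}

If $u_\alpha>0$, the lemma applies, $s_\alpha\le2$, and $u_\alpha s_\alpha\bar s_\alpha\le1/N$. The choice of $p$ gives $\mu_j^{2/3}\mu_{j-2}^{-\kappa p}\le1/(N\mu_{j-2})$. Hence
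\begin{equation}
\big|(\im\sigma_\alpha,|\phi_x|^2)\big|\le u_\alpha R_\alpha\big\|P_j|\phi_x|^2\big\|\le\frac CN\,\mu_{j-2}^{-1/10}\sum_{|y-x|\le p}E_y^2 .
\end{equation}
The sum over all bands is at most $CN^{-1}\mu_0^{-1/10}\sum_xE_x^2$. By Eq.~\eqref{eq:dq}, $g_\sigma\in\mathcal S$ throughout the deformation once $N$ is large.

The integrand of Eq.~\eqref{eq:HS} is therefore holomorphic near the deformation. The sign of $G$ is fixed by continuity, since the parameter space is contractible. The factor containing $(\sigma_x,1)$ involves only level $0$ and remains a phase. The Gaussian factor has modulus at most $\exp(-a\sum_\alpha R_\alpha^2/N)$. The deformation is locally Lipschitz, with derivatives of polynomial growth. Stokes' theorem, applied to matrix elements, thus allows us to integrate over the contour~\eqref{eq:contour}.

\subsubsection{The total weight}

Concavity of the cosine gives $\cos[(1-u)\vartheta]\ge u+(1-u)/N$. On the new contour the Gaussian factor is therefore at most
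\begin{equation}
\exp\Big(-\frac aN\sum_\alpha\Lambda_\alpha\Big),\qquad\Lambda_\alpha=\max(1,Nu_\alpha)\,R_\alpha^2 .
\end{equation}

The angles depend only on the radii $R_\alpha$. Passing to polar coordinates in each band and conjugating by $\mathrm{diag}(R_\alpha)$, the Jacobian has modulus
\begin{equation}
\Big|\det\Big(\delta_{\alpha\alpha'}+\frac{i\vartheta}2\frac{\partial u_\alpha}{\partial\log R_{\alpha'}}\Big)\Big|\le5^{\#\{\alpha:\,u_\alpha<1\}}
\end{equation}
almost everywhere. Indeed, Eq.~\eqref{eq:u} gives $\sum_{\alpha'}|\partial u_\alpha/\partial\log R_{\alpha'}|\le4$. This sum vanishes almost everywhere on $\{u_\alpha=1\}$, and Hadamard's inequality gives the bound.

It remains to show that a band which is not fully rotated always comes with a very small Gaussian factor nearby.

\begin{lemma}
\label{lem:pay}
If $\alpha=(x,j)$ has $j\ge b+3$ and $u_\alpha<1$, there is a band $\alpha^*=(y,i)$ with $|y-x|\le(b+2)p$ and $\Lambda_{\alpha^*}\ge\max(\mu_i,\mu_j)^{5/4}$.
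\end{lemma}

\begin{proof}
Put $\alpha_0=\alpha$. For $0\le n\le b$, let $\alpha_{n+1}$ attain the maximum that defines $\bar s_{\alpha_n}$. The level $j_n$ of $\alpha_n$ is at least $j-b-1\ge2$, so $\mu_{j_n}^{31/24}\ge\mu_j^{5/4}$ by Eq.~\eqref{eq:scales}. The numbers $s_{\alpha_n}$ are nondecreasing.

Suppose that $h_{\alpha_n}>1$ for some $n\le b+1$. Then a band $\alpha^*$ within distance $p$ of $\alpha_n$, of level at most $j_n$, has $\Lambda_{\alpha^*}\ge R_{\alpha^*}^2>\mu_{j_n}^{4/3}$. This band has the required properties.

Otherwise $s_{\alpha_n}\le h_{\alpha_n}\le1$ for all $n\le b+1$, and $u_\alpha<1$ forces $s_{\alpha_1}>N^{-1/2}$. So for some $1\le n\le b$ we have $s_{\alpha_{n+1}}^2\le N^{1/b}s_{\alpha_n}^2$. For this $n$, $Nu_{\alpha_n}=s_{\alpha_{n+1}}^{-2}$, and
\begin{equation}
\Lambda_{\alpha_n}\ge\mu_{j_n}^{4/3}\,\frac{s_{\alpha_n}^2}{s_{\alpha_{n+1}}^2}\ge N^{-1/b}\mu_{j_n}^{4/3}\ge\mu_{j_n}^{31/24}.
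\end{equation}
Take $\alpha^*=\alpha_n$.
\end{proof}

Given $\xi$, let $\mathcal B$ be the set of bands $\alpha=(x,j)$ for which $j\le b+2$, or $u_\alpha<1$, or $\Lambda_\alpha\ge\mu_j^{5/4}$. Each member with $j\ge b+3$ can be assigned to a nearby $\alpha^*\in\mathcal B$ with $\Lambda_{\alpha^*}\ge\mu_j^{5/4}$, either to itself or by Lemma~\ref{lem:pay}. A given $\alpha^*$ receives bands from a bounded number of sites, and the $\mu_j$ grow at least geometrically. Hence
\begin{equation}
\sum_{\alpha\in\mathcal B,\ j\ge b+3}\mu_j^{5/4}\le C\sum_{\alpha\in\mathcal B}\Lambda_\alpha .
\end{equation}

Use this for half of $\sum_{\mathcal B}\Lambda_\alpha$, and $\Lambda_\alpha\ge R_\alpha^2$ for the other half. The Gaussian factor times the Jacobian is then at most
\begin{equation}
\prod_{\alpha\notin\mathcal B}e^{-aR_\alpha^2}\ \prod_{\alpha\in\mathcal B}5e^{-aR_\alpha^2/2N}\prod_{\alpha\in\mathcal B,\ j\ge b+3}e^{-c\mu_j^{5/4}} .
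\end{equation}
Sum this bound over all possible sets $\mathcal B$, and integrate over all $\xi$ with the normalization of Eq.~\eqref{eq:HS}. The Gaussian integral of a band outside $\mathcal B$ is exactly $1$. That of a band in $\mathcal B$ is at most $(2N)^{p\mu_j/2}$. Thus
\begin{equation}
\int|dw|\le\Big[\prod_{j\le b+2}5(2N)^{p\mu_j/2}\prod_{j\ge b+3}\Big(1+5(2N)^{p\mu_j/2}e^{-c\mu_j^{5/4}}\Big)\Big]^V .
\end{equation}
Since $\mu_j^{1/4}\ge N^{\epsilon/8}$, the second product is at most $2$ for large $N$. Since $\mu_{b+2}\le(2N^{\epsilon/2})^{(31/30)^2}$, the logarithm of the first is $o(N^\epsilon)$. This proves Proposition~\ref{prop:weight}.

\section{The bound for a single Gaussian evolution}
\label{app:gauss}

We prove Proposition~\ref{prop:gauss} in two steps. The first disposes of the non-unitarity of $G=G(g)$. We claim that
\begin{equation}
G^\dagger e^{-\theta A}G\le e^{-\theta A'},
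\label{eq:dom}
\end{equation}
where $A'$ is the number operator of some other set of $\ell$ canonical modes.

Let $g_A$ be the positive matrix associated with $e^{-\theta A}$. By Eq.~\eqref{eq:semigroup}, the left side of Eq.~\eqref{eq:dom} is a positive contraction and a multiple of $G(g')$, where $g'=\bar g^{-1}g_Ag\in\mathcal S$. It therefore equals $c'\exp(-\sum_{i=1}^V\theta_ib_i'^\dagger b_i')$ with $c'\le1$ and all $\theta_i>0$.

Let $q(v,v')$ be the sesquilinear form of $q$. The $q$-adjoint of $g$ is $\bar g^{-1}$, and $q(gv)\ge q(v)$. Hence
\begin{equation}
q(v,g'v)-e^\theta q(v)\ \ge\ q(gv,g_Agv)-e^\theta q(gv).
\label{eq:inertia}
\end{equation}
For one mode with parameter $\theta_i\ge0$, the flow has eigenvalues $e^{\pm\theta_i}$, with $q$-orthogonal eigenvectors on which $q=\pm1$. In that basis, the form $q(v,g'v)-e^\theta q(v)$ is diagonal with entries $e^{\theta_i}-e^\theta$ and $e^\theta-e^{-\theta_i}>0$. So the left side of Eq.~\eqref{eq:inertia} has $\#\{i:\theta_i<\theta\}$ negative directions. The same count for $g_A$ shows that the right side has $V-\ell$. At least $\ell$ of the $\theta_i$ are therefore at least $\theta$, which proves Eq.~\eqref{eq:dom}.

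The second step estimates $\Tr\gamma e^{-\theta A'}$. Put $\theta'=2\tanh(\theta/2)$. For one mode,
\begin{equation}
e^{-\theta b^\dagger b}=(1+\theta'/2)\,\mathbb E\,e^{iy\cdot X},
\end{equation}
where $y\in\mathbb R^2$ is a centered Gaussian with covariance $\theta'$ times the identity. Indeed, both sides are functions of $b^\dagger b$, and they agree in every thermal state. Write the quadratures of the modes in $A'$ as $BX$, so that $BJB^T=J$, and put $Q=B^TB$.

The right side of Eq.~\eqref{eq:adm} equals $\mathbb E\,e^{-y\cdot\mathsf Dy/2}$ for a random diagonal matrix $\mathsf D$. Its entry on the $i$th pair is $\nu_i/\eta$ with probability $\eta$ and $0$ otherwise, independently in $i$. Integrating over $y$ gives
\begin{equation}
\Tr\gamma e^{-\theta A'}\le e^{\ell\theta'/2}\,\mathbb E\det\big(1+\theta'\mathsf D^{1/2}Q\mathsf D^{1/2}\big)^{-1/2}.
\label{eq:det}
\end{equation}
The right side can only increase if we replace $Q$ by its spectral truncation $Q'=\min(Q,4\bar\nu)$. We claim that
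\begin{equation}
\Tr Q'\boldsymbol\nu\ge2\sum_{i\le\ell}\nu_i .
\label{eq:trunc}
\end{equation}

Suppose that $k$ eigenvalues of $Q$ exceed $4\bar\nu$. Since $\boldsymbol\nu\ge1/2$, they contribute at least $2k\bar\nu$ to the trace, which suffices if $k\ge\ell$. The rest of $Q'$ is $B^TP_{\mathcal F}B$, where $P_{\mathcal F}$ projects onto a subspace $\mathcal F\subset\mathbb R^{2\ell}$ of codimension $k$. The subspace $\mathcal F\cap J\mathcal F$ has dimension at least $2(\ell-k)$. It is invariant under $J$, so it has an orthonormal symplectic basis. By Eq.~\eqref{eq:passive} it contributes at least $2\sum_{i\le\ell-k}\nu_i$. This proves Eq.~\eqref{eq:trunc}.

Both $Q'$ and $\mathsf D$ are bounded. With $Q'$ in place of $Q$, the logarithm of the determinant in Eq.~\eqref{eq:det} is therefore at least $\theta'\Tr Q'\mathsf D-C\theta^2V$. Moreover, $\Tr Q'\mathsf D$ is a sum of $V$ bounded independent variables, with mean $\Tr Q'\boldsymbol\nu$. Hoeffding's lemma and Eq.~\eqref{eq:trunc} give
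\begin{equation}
\Tr\gamma e^{-\theta A'}\le\exp\Big(\frac{\ell\theta'}2-\theta'\sum_{i\le\ell}\nu_i+C\theta^2V\Big).
\end{equation}
Since $\theta'=\theta+O(\theta^3)$, Proposition~\ref{prop:gauss} follows.

Finally, we check Eq.~\eqref{eq:adm} for a single-mode state with finite fourth moments. Choose quadratures in which its covariance is $\nu$ times the identity. The modulus of its characteristic function is then at most $1-\nu|y|^2/2+C|y|^4$. Since $e^{-x}\ge1-x+\min(x,x^2)/3$ for $x\ge0$, Eq.~\eqref{eq:adm} holds on a fixed ball $|y|\le y_0$ for all small $\eta$. Outside this ball the modulus is continuous and vanishes at infinity. It is also less than one, because each quadrature has an absolutely continuous distribution. So it is at most $1-\eta$ there for small $\eta$. One $\eta$ serves for any finite list of states, and the bound multiplies over modes.

\section{Gibbs states at large $N$}
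\label{app:gibbs}

Let $\rho$ be the Gibbs state of $H$ at temperature $T>0$. Let $m_L>0$ solve Eq.~\eqref{eq:gapV} with $\nu_k=\nu_T(\omega_k)$. As $L\to\infty$ it tends to the mass in Eq.~\eqref{eq:eq}. Let $\Gamma=\gamma^{\otimes N}$ be the Gibbs state of $H_{m_L}$. By Eq.~\eqref{eq:split},
\begin{equation}
T\big[D(\rho\|\Gamma)+D(\Gamma\|\rho)\big]+\Tr\rho W_{m_L}=\Tr\Gamma W_{m_L}=\frac{V(m_L^2-r)^2}{2\lambda}.
\end{equation}
All terms on the left are nonnegative. Hence $D(\rho\|\Gamma)\le CV$ and $\Tr\rho W_{m_L}\le CV$.

Let $h$ be the one-component part of $H_{m_L}$. Let $o$ be a real quadratic form with $|o|\le Ch$, and $\mathbf O$ its sum over components. The Gibbs variational principle gives, for small real $s$,
\begin{equation}
s\Tr\rho\mathbf O\le D(\rho\|\Gamma)+N\log\frac{\Tr e^{-h/T+so}}{\Tr e^{-h/T}}\le CV+s\Tr\Gamma\mathbf O+Cs^2NV .
\end{equation}
In the last step we bounded the second derivative of the logarithm by the variance of $o$ in the perturbed Gaussian state. By Wick's theorem this variance is $O(V)$, because the energy of each mode is bounded. Taking $s=\pm N^{-1/2}$,
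\begin{equation}
\big|\Tr(\rho-\Gamma)\mathbf O\big|\le CN^{1/2}V .
\end{equation}

In either phase this applies to $H_{m_L}$ and to the number of quanta with $\hat k^2>u>0$. In the disordered phase it also applies to $\sum_x|\vec\Phi_x|^2$, and $\gamma$ is admissible with $\bar\nu$ independent of $L$. These are the facts used in Section~\ref{sec:quench}.

\end{document}
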